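\documentclass{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\F}{\mathbf F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\GL}{GL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{theorem*}{Theorem}

\title[A Pfaffian formula in weight $3/2$]{Level raising and a Pfaffian formula for Fourier coefficients of weight $3/2$}
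\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how the Fourier coefficients of the weight $3/2$ form attached to a semistable elliptic curve change modulo $p$ under level raising. Each non-zero coefficient in question is multiplied by the Pfaffian of a matrix of Galois-cohomological symbols. The formula is exact, signs included. It rests on a normalization of all the level-raised eigenforms, independent of the quadratic field, in which the reciprocity laws of Bertolini and Darmon hold with no undetermined units. We deduce quadratic identities between modular forms of weight $3/2$, and the joint distribution of their coefficients modulo $p$ in the level aspect.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The theta liftings of Shimura \cite{Shimura} and Shintani \cite{Shintani} attach to a newform $f$ a modular form of half-integral weight. By the formulae of Waldspurger and Kohnen \cite{Kohnen}, its Fourier coefficients are square roots of central values of quadratic twists of $f$. When $f$ comes from an elliptic curve $E$, the Birch and Swinnerton-Dyer formula identifies the absolute value of a non-zero coefficient, up to local factors, with the square root of the order of a Tate--Shafarevich group. The Galois cohomology of $E[p]$ thus predicts \emph{whether} a coefficient vanishes modulo $p$. It does not predict the residue of one that does not vanish. That residue depends on a sign and on the prime-to-$p$ part of the Tate--Shafarevich group.

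One may instead ask how these residues change when $f$ is replaced by a congruent form. In the weight direction the answer comes from the $\Lambda$-adic Shintani liftings of Stevens \cite{Stevens} and of Casazza and de Vera-Piquero \cite{CdVP}. Along a Hida family the coefficients are Iwasawa functions, so their suitably normalized reductions do not change at all. In the level direction they do change, and the purpose of this paper is to say exactly how.

Let $E/\Q$ be an elliptic curve of odd squarefree conductor $N=N^+N^-$, where $N^-$ has an odd number of prime factors, and let $f=\sum a_nq^n$ be its newform. We fix a prime $p\geq5$ of good ordinary reduction, write $T=E[p]$, and assume throughout that
\begin{equation}\label{hyp}\tag{H}
\begin{gathered}
G_\Q\to\GL(T)\text{ is surjective, and}\\
\text{for every prime }q\mid N,\ T\text{ is ramified at }q\text{ and }q\not\equiv\pm1\pmod p.
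\end{gathered}
\end{equation}
This excludes only finitely many ordinary primes. We call a prime $\ell\nmid 2Np$ \emph{admissible} if
\[
\ell\not\equiv\pm1\pmod p\qquad\text{and}\qquad a_\ell\equiv-(\ell+1)\pmod p.
\]
If $n$ is a product of an even number of distinct admissible primes, there are newforms of level $Nn$ congruent to $f$. Up to a scalar, they all give rise to the same vector-valued theta series $g_n$ of weight $3/2$ modulo $p$.

Let $K=\Q(\sqrt{-D})$ be a field in which the primes dividing $N^+$ split and those dividing $N^-n$ are inert, and let $c_n(K)\in\F_p$ be the $D$-th Fourier coefficient of $g_n$ (see Section \ref{sec:theta}). If the $p$-Selmer group of the twist $E^K$ is trivial, then for each inert admissible prime $\ell'$ there is an essentially unique class in $H^1(\Q,E^K[p])$ which violates the Selmer conditions only at $\ell'$. Evaluating it on a Frobenius element at a second such prime $\ell$ gives an alternating symbol $[\ell,\ell']_K\in\F_p$ (Definition \ref{def:symbol}). The following is proved in Theorem \ref{thm:pfaffian}.

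\begin{theorem*}
The forms $g_n$ can be scaled, simultaneously and independently of $K$, so that for every $n=\ell_1\cdots\ell_{2r}$ with $\ell_1<\dots<\ell_{2r}$, and every $K$ as above with $\Sel_p(E^K/\Q)=0$,
\[
c_n(K)=\Pf\bigl([\ell_i,\ell_j]_K\bigr)_{1\leq i,j\leq 2r}\cdot c_1(K)\qquad\text{in }\F_p.
\]
The hypothesis on the Selmer group holds whenever $c_1(K)\neq0$.
\end{theorem*}

There is also a version with no hypothesis on the Selmer group: the vector $(c_n(K))_n$ always lies on the line of pure spinors of a Lagrangian subspace of global cohomology classes (Theorem \ref{thm:spinor}). In particular the forms $g_n$, although they have different levels, satisfy quadratic relations coefficient by coefficient. For any four admissible primes $\ell_1<\dots<\ell_4$ and \emph{every} $K$ in which they are inert,
\begin{equation}\label{eq:plucker-intro}
c_1\,c_{\ell_1\ell_2\ell_3\ell_4}-c_{\ell_1\ell_2}\,c_{\ell_3\ell_4}+c_{\ell_1\ell_3}\,c_{\ell_2\ell_4}-c_{\ell_1\ell_4}\,c_{\ell_2\ell_3}=0 .
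\end{equation}
This is a congruence among square roots of the twisted central values of eight newforms.

A second consequence concerns the distribution of the coefficients modulo $p$. For a fixed form and varying $D$, Delaunay's heuristics \cite{Delaunay} suggest that a coefficient is prime to $p$ with probability $\prod_{i\geq1}(1-p^{1-2i})$; see \cite{CKRS}. That problem remains open, and our method does not reach it. We prove its analogue in the level aspect (Theorem \ref{thm:distribution}). For finitely many fixed fields with $c_1(K)\neq0$, the coefficients $c_n(K)$ are independent, their non-zero values are equidistributed, and the probability of non-vanishing tends to Delaunay's constant as $r\to\infty$.

Let us say what is taken from earlier work. The geometry is that of the two explicit reciprocity laws of Bertolini and Darmon \cite{BD99,BD05}, which relate Heegner classes on Shimura curves to toric periods on definite quaternion algebras. Howard \cite{Howard} axiomatized these laws as bipartite Euler systems, and they were developed further in \cite{PW,Zhang,BCK}. In those works $K$ is fixed, and each law holds up to an unspecified unit, or under an unspecified isomorphism. This suffices to control valuations, and hence Selmer groups, but it says nothing about non-zero residues. Our contribution is to show that the units do not depend on $K$, and then to determine them. They form a connection on the infinite cube whose vertices are the levels. We compute its holonomy, which is $-1$ around every square, by passing to the anticyclotomic $p$-adic family and using Vatsal's theorem on $\mu$-invariants \cite{Vatsal}.

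The description of Selmer groups by Lagrangian subspaces and random alternating matrices is due to Poonen and Rains \cite{PR} and to \cite{BKLPR}. Over function fields, Clifford algebras have been used by Liu and Wang \cite{LW} to organize higher periods into Kolyvagin systems.

The paper is arranged as follows. Section \ref{sec:forms} defines the forms $g_n$ and states the results on level raising that we quote. Section \ref{sec:laws} proves the reciprocity laws with constants independent of $K$. Section \ref{sec:families} determines these constants, and Section \ref{sec:pfaffian} contains the Pfaffian formula and its applications.

\subsection{Notation}
The letters $n,m$ denote squarefree products of admissible primes. Such a product is \emph{even} or \emph{odd} according to the number of its prime factors, so that $1$ is even. We put
\[
m*n=\frac{mn}{\gcd(m,n)^2},\qquad \sgn(n,\ell)=(-1)^{\#\{\ell'\mid n\ :\ \ell'<\ell\}},
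\]
where $\ell'$ runs over primes. For every prime $q$ we fix $\bar\Q_q$, with its unramified quadratic subfield $\Q_{q^2}$ of residue field $\F_{q^2}$.

All imaginary quadratic fields $K$ have discriminant $-D$ with $D>4$ and $\gcd(D,Np)=1$, and $\chi_K$ denotes the quadratic character of $K$. We set $\cO_k=\Z+p^k\cO_K$. The anticyclotomic $\Z_p$-extension of $K$ is $K_\infty$, and $\Gamma=\Gal(K_\infty/K)$. An admissible prime which is inert in $K$ splits completely in the ring class field $H_k$ of $\cO_k$ over $K$, for every $k$.

\section{Modular forms of weight $3/2$ and level raising}\label{sec:forms}

This section fixes the objects attached to each level. Even levels give finite sets and theta series, and odd levels give Shimura curves.

\subsection{Admissible primes}
Let $\ell$ be admissible. Frobenius at $\ell$ acts on $T$ with eigenvalues $-1$ and $-\ell$. Hence $H^1(\Q_\ell,T)=0$, while over $\Q_{\ell^2}$ we have $T=T_0\oplus T_1$, with $T_0\simeq\F_p$ and $T_1\simeq\mu_p$ not isomorphic. Accordingly
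\[
V_\ell:=H^1(\Q_{\ell^2},T)=H^1(\Q_{\ell^2},T_0)\oplus H^1(\Q_{\ell^2},T_1)
\]
is a sum of two lines, the first of which is the unramified cohomology. Cup product and the Weil pairing give a non-degenerate symmetric pairing $\langle\ ,\ \rangle$ on $V_\ell$, for which both lines are isotropic. For each $\ell$ we choose a basis $e_\ell$ of the first line, and let $e_\ell^*$ be the basis of the second with $\langle e_\ell,e_\ell^*\rangle=1$. We write
\[
e(m,\ell)=\begin{cases}e_\ell&\text{if }\ell\nmid m,\\ e_\ell^*&\text{if }\ell\mid m.\end{cases}
\]

\begin{definition}
An \emph{$n$-oriented field} is an imaginary quadratic field $K$ in which the primes dividing $N^+$ split and those dividing $N^-n$ are inert, together with embeddings $K\to\Q_q$ for $q\mid N^+$ and $K\to\Q_{q^2}$ for $q\mid N^-n$.
\end{definition}

An $n$-oriented field is $n'$-oriented for every $n'\mid n$. For $\ell\mid n$, the chosen embedding induces a map $\loc_\ell\colon H^1(K,T)\to V_\ell$. Reducing all the embeddings gives a ring homomorphism
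\[
o_K\colon\cO_K\longrightarrow A_n:=\prod_{q\mid N^+}\F_q\times\prod_{q\mid N^-n}\F_{q^2}.
\]

\subsection{Theta series}\label{sec:theta}
Let $n$ be even. An \emph{oriented order} is an Eichler order $R$ of level $N^+$ in the definite quaternion algebra of discriminant $N^-n$, together with a surjective ring homomorphism $o\colon R\to A_n$. Let $\cX_n$ be the finite set of isomorphism classes of oriented orders. It carries Hecke correspondences $T_t$ for primes $t\nmid Nn$.

For an $n$-oriented field $K$, let $\cC_n(\cO_k)$ be the set of isomorphism classes of triples $(R,o,j)$, where $j\colon\cO_k\to R$ is an optimal embedding with $o\circ j=o_K$. This set is a torsor under $\Pic(\cO_k)$, and there are natural equivariant maps $\cC_n(\cO_k)\to\cC_n(\cO_{k-1})$. We evaluate functions on $\cX_n$ at such triples by forgetting $j$.

By Theorem \ref{thm:inputs} below there is a non-zero function $\varphi_n\colon\cX_n\to\F_p$, unique up to a scalar, with $T_t\varphi_n=a_t\varphi_n$ for all $t\nmid Nn$. We define
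\begin{equation}\label{eq:cn}
c_n(K)=\sum_{x\in\cC_n(\cO_K)}\varphi_n(x).
\end{equation}

As in Gross \cite{Gross}, these numbers are Fourier coefficients. Let $S_R$ be the ternary lattice of elements of trace zero in $\Z+2R$, and let $w_R=\#(R^\times/\pm1)$, which divides $12$. For $\varrho\in A_n$ put
\[
g_{n,\varrho}=\sum_{(R,o)\in\cX_n}\frac{\varphi_n(R,o)}{w_R}\sum_{b\in S_R,\ o(b)=\varrho}q^{\mathrm{nrd}(b)}\ \in\F_p[[q]].
\]
This is a combination of theta series of cosets in positive definite ternary lattices, hence a modular form of weight $3/2$ modulo $p$ on a congruence subgroup. We write $g_n=(g_{n,\varrho})_\varrho$. Embeddings $\cO_K\to R$ correspond to vectors of norm $D$ in $S_R$, and the automorphism group $R^\times/\pm1$ of $(R,o)$ acts freely on them. Therefore $c_n(K)$ is the $D$-th coefficient of $g_{n,\varrho}$ for $\varrho=o_K(\sqrt{-D})$.

\subsection{Shimura curves}
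Let $m$ be odd. Let $X_m/\Q$ be the Shimura curve of discriminant $N^-m$ and level $N^+$, and $J_m$ its Jacobian. A geometric point $x$ of $X_m$ is an abelian surface $A$ with an action of a fixed maximal order $\cO_B$ and an $\cO_B$-stable subgroup $C\simeq(\Z/N^+)^2$.

For each $q\mid N^-m$ we fix an isomorphism $\cO_B/\mathfrak q\simeq\F_{q^2}$, where $\mathfrak q$ is the two-sided maximal ideal above $q$. The ring $\End(x)$ acts by scalars on the $\F_{q^2}$-line $A[\mathfrak q]$, and by scalars on $C[q]$ for $q\mid N^+$. This defines a homomorphism $o_x\colon\End(x)\to A_m$.

For an $m$-oriented field $K$, let $\cC_m(\cO_k)\subset X_m(\bar K)$ be the set of points $x$ with an isomorphism $\cO_k\simeq\End(x)$ under which $\cO_k$ acts on $\mathrm{Lie}(A)$ through $K\subset\bar K$, and $o_x=o_K$. By the theory of complex multiplication this is a torsor under $\Pic(\cO_k)\simeq\Gal(H_k/K)$, and again there are equivariant maps $\cC_m(\cO_k)\to\cC_m(\cO_{k-1})$.

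We now state the results on level raising that we use. At any level, $\m$ denotes the ideal generated by $p$ and the operators $T_t-a_t$.

\begin{theorem}\label{thm:inputs}
The following hold under \eqref{hyp}.
\begin{itemize}
\item[i)] For every $n$ there is a newform of weight $2$ on $\Gamma_0(Nn)$ whose residual representation at some prime $\mathfrak p\mid p$ is $T$.
\item[ii)] If $n$ is even, then $\Z[\cX_n]/\m$ has dimension one over $\F_p$. This remains true if finitely many $T_t$ with $t\neq p$ are omitted from $\m$.
\item[iii)] If $m$ is odd, then $J_m[p]/\m\simeq T$ as Galois modules. We fix a surjection $\pi_m\colon J_m[p]\to T$ realizing this isomorphism; it is unique up to a scalar.
\item[iv)] If $m$ is odd and $\ell\nmid m$ is admissible, then the Kummer map and $\pi_m$ send the divisors of degree zero supported on the supersingular points of $X_m(\F_{\ell^2})$ onto $H^1(\F_{\ell^2},T)=\F_pe_\ell$.
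\end{itemize}
\end{theorem}

\begin{proof}
Part i) is due to Ribet and to Diamond and Taylor \cite{DT}; see \cite[Theorem 2.1]{Zhang}. For ii) see \cite[Theorem 6.2]{PW} or \cite[\S4]{Zhang}. Part iii) is the dual of \cite[Lemma 3.3]{Zhang}. Part iv) is the consequence of Ihara's lemma proved in \cite[\S9]{BD05}; see also the proof of \cite[Theorem 4.3]{Zhang}.

These references use the full Hecke algebra, which makes no difference after localizing at $\m$. Indeed, every eigenform that contributes is new, because $T$ is ramified at the primes dividing $N^+$. Its eigenvalue $\pm1$ at a prime $q$ dividing the level is determined by $T$, because $q\not\equiv-1\pmod p$. Finally, by the Chebotarev theorem each $T_t$ with $t\neq p$ is a $p$-adic limit of operators $T_{t'}$ with $t'$ large.
\end{proof}

Let $n$ be even and let $F$ be any newform as in i). By ii), $\varphi_n$ is proportional to the reduction of a $\mathfrak p$-primitive eigenfunction $\Phi$ on $\cX_n$ attached to $F$. The formula of Gross \cite{Gross}, in the generality of \cite{CST}, states that the square of $\sum_{x\in\cC_n(\cO_K)}\Phi(x)$ equals $\sqrt D\,L(F,1)L(F,\chi_K,1)$ times a non-zero constant independent of $K$. So if $K$ and $K'$ are $n$-oriented and $c_n(K')\neq0$, then $L(F,\chi_{K'},1)\neq0$ and
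\begin{equation}\label{eq:gross}
\frac{\sqrt D\,L(F,\chi_K,1)}{\sqrt{D'}\,L(F,\chi_{K'},1)}\equiv\left(\frac{c_n(K)}{c_n(K')}\right)^2\pmod{\mathfrak p}.
\end{equation}

\section{Reciprocity laws with constants independent of $K$}\label{sec:laws}

Here we go through the geometric arguments of \cite{BD05} in a form that refers to $K$ only at the last step. Throughout this section $m$ is odd.

\subsection{Kummer classes}
Since $T$ is irreducible, there are infinitely many primes $t\nmid Nmp$ with $a_t\not\equiv t+1\pmod p$. For a field $L$ of characteristic zero and an $L$-rational divisor $Z$ on $X_m$, set
\[
\delta_m(Z)=(a_t-t-1)^{-1}\,\pi_{m*}\mathrm{Kum}\bigl((T_t-t-1)Z\bigr)\in H^1(L,T),
\]
where $\mathrm{Kum}\colon J_m(L)\to H^1(L,J_m[p])$ is the Kummer map. Applying two such operators in succession shows that $\delta_m$ does not depend on $t$. It commutes with extension of the field and with the Galois action, and on divisors of degree zero it equals $\pi_{m*}\mathrm{Kum}$.

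For a number field $L$ and a finite set $\Sigma$ of admissible primes, let $\Sel^\Sigma(L)\subset H^1(L,T)$ be the group of classes that lie in the image of $E(L_v)/p$ at every place $v$ not above $\Sigma$. These images are isotropic. Global reciprocity therefore gives
\begin{equation}\label{eq:reciprocity}
\sum_{\ell\in\Sigma}\ \sum_{v\mid\ell}\langle x,y\rangle_v=0\qquad\text{for all }x,y\in\Sel^\Sigma(L).
\end{equation}

\begin{lemma}\label{lem:selmer}
Let $K$ be $1$-oriented, and let $L$ be a finite layer of $K_\infty/K$. If $\Sigma$ contains the primes dividing $m$, then $\delta_m(Z)\in\Sel^\Sigma(L)$ for every $L$-rational divisor $Z$.
\end{lemma}

\begin{proof}
Let $v\mid q\mid N$. Over $\Q_{q^2}$ the inertia invariants of $T$ are $\mu_p$, on which Frobenius acts by $q^2\neq1$. Hence $T$ has no invariants over the completion of $K$, and so none over its Galois $p$-extension $L_v$. By local duality and the Euler characteristic formula, $H^1(L_v,T)=0$.

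If $v\nmid Nmp$, the class is unramified at $v$, which is the required condition. Finally let $v\mid p$. By Raynaud's theorem \cite{Raynaud}, $\pi_m$ extends to a morphism of the finite flat group schemes over $\Z_p$ given by the abelian schemes extending $J_m$ and $E$. So the class comes from the flat cohomology of $E[p]$ over the integers of $L_v$, which is $E(L_v)/p$.
\end{proof}

\begin{lemma}\label{lem:toric}
If $\ell\mid m$, then $\pi_{m*}\mathrm{Kum}$ maps $J_m(\Q_{\ell^2})$ onto $\F_pe_\ell^*$, and it factors through the component group of the N\'eron model.
\end{lemma}

\begin{proof}
Over $\Q_{\ell^2}$ the variety $J_m$ has split toric reduction. So $J_m=\mathbf G/Y$, where $\mathbf G$ is a split torus and $Y$ is a lattice with trivial Galois action. The module $\mathbf G[p]$ is a sum of copies of $\mu_p$, and the Galois action on $J_m[p]/\mathbf G[p]$ is trivial. It follows that $\pi_m$ restricts to a split surjection $\mathbf G[p]\to T_1$.

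The map $\mathbf G(\Q_{\ell^2})\to J_m(\Q_{\ell^2})$ is onto, and $\mathbf G(\Q_{\ell^2})/p=H^1(\Q_{\ell^2},\mathbf G[p])$. This gives the first claim. The second holds because the points of the identity component come from the maximal compact subgroup of $\mathbf G(\Q_{\ell^2})$, which is $p$-divisible since $p\nmid\ell(\ell^2-1)$.
\end{proof}

\subsection{Reduction of CM points}
Let $\ell$ be admissible, let $K$ be $\mathrm{lcm}(m,\ell)$-oriented, and extend its embedding at $\ell$ to $\bar K\to\bar\Q_\ell$. Then $\cC_m(\cO_k)\subset X_m(\Q_{\ell^2})$.

\begin{proposition}\label{prop:reduction}
\begin{itemize}
\item[i)] If $\ell\nmid m$, there is a Hecke-equivariant bijection between the supersingular points of $X_m$ in characteristic $\ell$ and $\cX_{m\ell}$. The points of $\cC_m(\cO_k)$ have supersingular reduction.
\item[ii)] If $\ell\mid m$, the components of the special fibre of $X_m$ at $\ell$ fall into two families, exchanged by the Atkin--Lehner involution $W_\ell$. Each family is in Hecke-equivariant bijection with $\cX_{m/\ell}$. The points of $\cC_m(\cO_k)$ reduce to non-singular points, all on components of one family.
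\end{itemize}
The bijections, and the family in ii), do not depend on $K$ or on $k$. In both cases reduction lifts to $\Pic(\cO_k)$-equivariant bijections
\[
\red_\ell\colon\cC_m(\cO_k)\longrightarrow\cC_{m*\ell}(\cO_k),
\]
which are compatible as $k$ varies.
\end{proposition}

\begin{proof}
These descriptions are well known; see \cite{Ribet,BC,Molina} and \cite[\S5]{BD05}. We recall them in order to see that $K$ plays no role in the identifications.

In case i), a supersingular point $\bar x$ corresponds to the order $\End(\bar x)$. It is oriented at the primes dividing $Nm$ by the rule that defines $o_x$, and at $\ell$ by its action on the Lie algebra. For $x\in\cC_m(\cO_k)$ we let $j$ be the reduction map $\End(x)\to\End(\bar x)$. Tate modules away from $\ell$ do not change under reduction. Hence $j$ is optimal and respects the orientations away from $\ell$. It respects the orientation at $\ell$ by our normalization of the action on $\mathrm{Lie}(A)$.

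In case ii), all points of the special fibre are isogenous, and their algebra of $\cO_B$-linear quasi-endomorphisms is the definite algebra $B'$ of discriminant $N^-m/\ell$. By the theorem of \v Cerednik and Drinfeld, a component is given, modulo $B'^\times$, by three data: a vertex of the Bruhat--Tits tree of $B'_\ell$, a lattice with level structure in the rational Tate module away from $\ell$, and a critical index in $\Z/2\Z$. The index specifies the family. The first two data define an Eichler order in $B'$, which we orient by its action on the Tate modules.

For $x\in\cC_m(\cO_k)$, reduction gives an embedding $j\colon K\to B'$. The corresponding point of Drinfeld's half plane is fixed by the unramified torus $j(K_\ell^\times)$, so it reduces to the unique vertex fixed by this torus. As before, $j$ is an optimal embedding that respects the orientations.

The critical index of this point depends only on the $\ell$-divisible group $A[\ell^\infty]$ with its $\cO_B$-action. The ring $\cO_k\otimes\Z_\ell=\Z_{\ell^2}$ acts on $\mathrm{Lie}(A)$ through the tautological embedding. So $A[\ell^\infty]$ is the tensor product of the Lubin--Tate group of $\Z_{\ell^2}$ with the $(\cO_B\otimes\Z_\ell,\Z_{\ell^2})$-bimodule $T_\ell A$. This bimodule is free of rank one over $\cO_B\otimes\Z_\ell$, so it is determined by the action of $\Z_{\ell^2}$ on $A[\mathfrak l]$. The condition $o_x=o_K$ says that this action is the tautological one. Hence the family is the same for all $K$, $k$ and $x$.

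In both cases, ideals prime to $\ell$ and the transition maps in $k$ act by modifying Tate modules away from $\ell$. They therefore commute with $\red_\ell$. An equivariant map of torsors is a bijection.
\end{proof}

\begin{proposition}\label{prop:u}
For every odd $m$ and every admissible $\ell$ there is a constant $u(m,\ell)\in\F_p^\times$ with the following property. For every $\mathrm{lcm}(m,\ell)$-oriented field $K$, every $k\geq0$ and every $x\in\cC_m(\cO_k)\subset X_m(\Q_{\ell^2})$,
\[
\delta_m(x)=u(m,\ell)\,\varphi_{m*\ell}(\red_\ell x)\,e(m,\ell)\qquad\text{in }V_\ell.
\]
\end{proposition}

\begin{proof}
Let $\mathcal S$ be the set of supersingular points if $\ell\nmid m$, and the set of components if $\ell\mid m$. Let $\Z[\mathcal S]^0$ be the group of divisors of degree zero on $\mathcal S$. We claim that there is a non-zero homomorphism $\psi^0\colon\Z[\mathcal S]^0\to\F_p$, satisfying $\psi^0\circ T_t=a_t\psi^0$ for $t\nmid Nm\ell$, such that
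\[
\delta_m(Z)=\psi^0(\bar Z)\,e(m,\ell).
\]
Here $Z$ is any $\Q_{\ell^2}$-rational divisor of degree zero supported on unramified points with supersingular, respectively non-singular, reduction, and $\bar Z\in\Z[\mathcal S]^0$ is its reduction.

If $\ell\nmid m$, the claim follows from Theorem \ref{thm:inputs} iv) and the equality $J_m(\Q_{\ell^2})/p=J_m(\F_{\ell^2})/p$. If $\ell\mid m$, the edges of the dual graph have lengths dividing $12$, hence prime to $p$. So the $p$-part of the component group is a Hecke-equivariant quotient of $\Z_p[\mathcal S]^0$, and the class of $Z$ in it is the image of $\bar Z$ (see Edixhoven's appendix to \cite{BD97}). The claim then follows from Lemma \ref{lem:toric}.

Choose $t\neq\ell$ as in the definition of $\delta_m$, and extend $\psi^0$ to a function on $\mathcal S$ by
\[
\psi(s)=(a_t-t-1)^{-1}\psi^0\bigl((T_t-t-1)s\bigr).
\]
Then $\psi$ is a non-zero eigenfunction, and $\delta_m(x)=\psi(\bar x)\,e(m,\ell)$ for all $x$ as in the statement. If $\ell\mid m$, the involution $W_\ell$ acts on $J_m[p]/\m\simeq T$ by a scalar, because it commutes with the Galois action. Hence $\psi\circ W_\ell=\pm\psi$, and $\psi$ is non-zero on each of the two families.

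In either case we have obtained a non-zero eigenfunction on $\cX_{m*\ell}$, defined without reference to $K$. By Theorem \ref{thm:inputs} ii) it equals $u(m,\ell)\varphi_{m*\ell}$ for some $u(m,\ell)\in\F_p^\times$.
\end{proof}

\section{Anticyclotomic families and the normalization}\label{sec:families}

We now compute the relations among the constants $u(m,\ell)$. Applying \eqref{eq:reciprocity} over $K$ gives such a relation only after multiplication by a product $c_n(K)c_{n'}(K)$, and we do not know that this product is non-zero for any $K$. Over $K_\infty$ the corresponding product never vanishes.

\subsection{Theta elements}
Let $K$ be $n$-oriented with $n$ even, and let $\alpha\in\F_p^\times$ be the residue of $a_p$. Choose $(x_k)\in\varprojlim\cC_n(\cO_k)$. For $k\geq1$, the divisor $T_px_k$ is the sum of $x_{k-1}$ and the $p$ points above $x_k$. Therefore the elements
\begin{equation}\label{eq:thetak}
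\alpha^{-k}\sum_{\sigma\in\Pic(\cO_k)}\bigl(\varphi_n(\sigma x_k)-\alpha^{-1}\varphi_n(\sigma x_{k-1})\bigr)\sigma^{-1}
\end{equation}
form a projective system. Let $\cL_n$ be the image of its limit in the domain $\F_p[[\Gamma]]\simeq\F_p[[X]]$. A different choice of $(x_k)$ multiplies $\cL_n$ by an element of $\Gamma$. We write $\cL\mapsto\cL^\iota$ for the involution induced by inversion on $\Gamma$.

\begin{theorem}[Vatsal]\label{thm:vatsal}
For every even $n$ and every $n$-oriented field $K$, one has $\cL_n\neq0$.
\end{theorem}

\begin{proof}
Up to a non-zero scalar, $\cL_n\cL_n^\iota$ is the reduction of the anticyclotomic $p$-adic $L$-function of a newform $F$ as in Theorem \ref{thm:inputs} i), normalized by a primitive eigenfunction. The form $F$ is ordinary, has squarefree level, and has irreducible residual representation. So this $p$-adic $L$-function has $\mu$-invariant zero by \cite{Vatsal}, in the form stated in \cite[Theorem 2.3(1)]{PW}.
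\end{proof}

\begin{lemma}\label{lem:fe}
There is a sign $w$, independent of $n$, such that $\cL_n^\iota\in w\,\Gamma\cdot\cL_n$.
\end{lemma}

\begin{proof}
Let $\tau$ send $(R,o,j)$ to the triple obtained by composing $o$ with the main involution and $j$ with complex conjugation. It permutes $\cC_n(\cO_k)$, compatibly in $k$, and $\tau(\sigma x)=\sigma^{-1}\tau(x)$.

On $\cX_n$ the map $\tau$ reverses every orientation. Reversal at $q$ acts on $\varphi_n$ by $-a_q$ if $q\mid N^+$, by $a_q$ if $q\mid N^-$, and by $a_q(F)=-1$ if $q\mid n$. Since $n$ is even, $\varphi_n\circ\tau=w\varphi_n$ with
\[
w=\prod_{q\mid N^+}(-a_q)\prod_{q\mid N^-}a_q.
\]
Finally, $(\tau x_k)=(\gamma x_k)$ for some $\gamma\in\varprojlim\Pic(\cO_k)$. Substituting in \eqref{eq:thetak} gives $\cL_n^\iota=w\gamma\cL_n$.
\end{proof}

\begin{proposition}\label{prop:lambda}
Let $m$ and $m'$ be odd, and let $K$ be $\mathrm{lcm}(m,m')$-oriented. There are elements $\gamma_\ell\in\Gamma$ such that
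\[
\sum_{\ell\mid m*m'}u(m,\ell)\,u(m',\ell)\,\gamma_\ell\,\cL_{m*\ell}\,\cL_{m'*\ell}=0\qquad\text{in }\F_p[[\Gamma]].
\]
\end{proposition}

\begin{proof}
Choose $(y_k)\in\varprojlim\cC_m(\cO_k)$. For each $\ell\mid mm'$, fix an extension of the orientation to $\bar K\to\bar\Q_\ell$, and use it to define $\loc_\ell$ on the layers of $K_\infty$. Let $L$ be a finite layer, let $G=\Gal(L/K)$, and take $k\geq1$ with $L\subset H_k$. Put
\[
\kappa=\alpha^{-k}\bigl(\delta_m(\mathrm{Tr}_{H_k/L}\,y_k)-\alpha^{-1}\delta_m(\mathrm{Tr}_{H_k/L}\,y_{k-1})\bigr)\in H^1(L,T).
\]
By Proposition \ref{prop:reduction}, the sequence $(\red_\ell y_k)$ is a translate of the sequence used to define $\cL_{m*\ell}$. So Proposition \ref{prop:u} gives
\[
\sum_{g\in G}\loc_\ell(g\kappa)\,g^{-1}=u(m,\ell)\,\gamma_{m,\ell}\,\cL_{m*\ell}\;e(m,\ell)\qquad\text{in }V_\ell\otimes\F_p[G],
\]
with $\gamma_{m,\ell}\in\Gamma$ independent of $L$. Define $\kappa'$ in the same way for $m'$.

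By Lemma \ref{lem:selmer}, we may apply \eqref{eq:reciprocity} to $\kappa$ and $h\kappa'$ for each $h\in G$. The group $G$ permutes the places above $\ell$ simply transitively. Multiplying by $h$ and summing, we get
\[
\sum_{\ell\mid mm'}\ \sum_{g,g'\in G}\bigl\langle\loc_\ell(g\kappa),\loc_\ell(g'\kappa')\bigr\rangle\,g^{-1}g'=0.
\]
The pairing $\langle e(m,\ell),e(m',\ell)\rangle$ is $1$ if $\ell\mid m*m'$ and $0$ otherwise. Hence
\[
\sum_{\ell\mid m*m'}u(m,\ell)\,u(m',\ell)\,\gamma_{m,\ell}\gamma_{m',\ell}^{-1}\,\cL_{m*\ell}\,\cL_{m'*\ell}^\iota=0
\]
in $\F_p[G]$ for every $L$, and therefore in $\F_p[[\Gamma]]$. Now apply Lemma \ref{lem:fe} and cancel the common sign $w$.
\end{proof}

\begin{corollary}\label{cor:square}
Let $m$ be odd, let $\ell\neq\ell'$ be admissible, and put $m'=m*\ell\ell'$. Then
\[
u(m,\ell)\,u(m',\ell)=-u(m,\ell')\,u(m',\ell').
\]
\end{corollary}

\begin{proof}
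The constants do not depend on $K$, so we may use any $\mathrm{lcm}(m,m')$-oriented field. Both terms in Proposition \ref{prop:lambda} are multiples of $\cL_{m*\ell}\cL_{m*\ell'}$, which is non-zero by Theorem \ref{thm:vatsal}. Cancel this factor and apply the augmentation $\F_p[[\Gamma]]\to\F_p$.
\end{proof}

\subsection{The exact reciprocity laws}
For odd $m$ and an $m$-oriented field $K$, define the Heegner class
\[
\kappa_m(K)=\delta_m\Bigl(\sum_{x\in\cC_m(\cO_K)}x\Bigr)\in H^1(K,T).
\]

\begin{theorem}\label{thm:normalization}
Given $\varphi_1$ and the bases $e_\ell$, there is a unique way to scale all the other $\varphi_n$ and all the $\pi_m$ so that $u(m,\ell)=\sgn(m,\ell)$ for all $m$ and $\ell$. With this scaling,
\begin{equation}\label{eq:exact}
\loc_\ell\kappa_m(K)=\sgn(m,\ell)\,c_{m*\ell}(K)\,e(m,\ell)
\end{equation}
for every odd $m$, every admissible $\ell$, and every $\mathrm{lcm}(m,\ell)$-oriented field $K$.
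\end{theorem}

\begin{proof}
Let $m'=m*\ell\ell'$ with $\ell<\ell'$. Then $\sgn(m',\ell)=\sgn(m,\ell)$ and $\sgn(m',\ell')=-\sgn(m,\ell')$. By Corollary \ref{cor:square}, the function $z=u/\sgn$ therefore satisfies
\begin{equation}\label{eq:cocycle}
z(m,\ell)\,z(m',\ell')^{-1}\,z(m',\ell)\,z(m,\ell')^{-1}=1.
\end{equation}

Consider the cubical complex whose vertices are the squarefree products of admissible primes, with an edge from each odd $m$ to each $m*\ell$. Regard $z$ as a $1$-cochain on it with values in $\F_p^\times$. Every square has the form $m,\ m*\ell,\ m',\ m*\ell'$, so \eqref{eq:cocycle} says that $z$ is a cocycle. The complex is an increasing union of finite cubes, hence connected and simply connected. So there is a unique function $b$ on the vertices with $b(1)=1$ and $z(m,\ell)=b(m*\ell)/b(m)$.

Replace $\varphi_n$ by $b(n)\varphi_n$ and $\pi_m$ by $b(m)\pi_m$. This multiplies $u(m,\ell)$ by $b(m)/b(m*\ell)$, which proves existence and uniqueness. Summing Proposition \ref{prop:u} over $\cC_m(\cO_K)$, and using that $\red_\ell$ is a bijection, gives \eqref{eq:exact}.
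\end{proof}

We use this scaling from now on. Note that $\varphi_n$ depends only on $\varphi_1$ and on the $e_\ell$ with $\ell\mid n$.

\section{The Pfaffian formula}\label{sec:pfaffian}

\subsection{Fourier coefficients as pure spinors}
Let $\Sigma$ be a finite set of admissible primes with product $M$, and let $K$ be $M$-oriented. Put $V=\bigoplus_{\ell\in\Sigma}V_\ell$, and let $U\subset V$ be the span of the $e_\ell$. The exterior algebra $\bigwedge U$ is the spin module of $V$: the vector $e_\ell$ acts by exterior multiplication and $e_\ell^*$ by contraction. For $n\mid M$, let $e_n$ be the wedge product of the $e_\ell$ with $\ell\mid n$, in increasing order. The vectors of $\bigwedge U$ killed by a given Lagrangian subspace $W\subset V$ form a line, called the line of \emph{pure spinors} of $W$ \cite{Chevalley}.

A superscript $-$ denotes the part on which $\Gal(K/\Q)$ acts by $-1$. Thus $H^1(K,T)^-=H^1(\Q,T\otimes\chi_K)$ and $\Sel^\emptyset(K)^-=\Sel_p(E^K/\Q)$. Since $H^1(\Q_\ell,T)=0$, restriction identifies $H^1(\Q_\ell,T\otimes\chi_K)$ with $V_\ell$ for $\ell\in\Sigma$. By Poitou--Tate duality for the self-dual module $T\otimes\chi_K$, the image $W_K$ of $\Sel^\Sigma(K)^-$ in $V$ is Lagrangian.

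\begin{theorem}\label{thm:spinor}
For every $M$-oriented field $K$, the vector
\[
\mathbf c(K)=\sum_{n\mid M,\ n\text{ even}}c_n(K)\,e_n\ \in\ \textstyle\bigwedge U
\]
lies on the line of pure spinors of $W_K$.
\end{theorem}

\begin{proof}
Let $s\in\Sel^\Sigma(K)^-$ and write $\loc_\ell s=x_\ell e_\ell+y_\ell e_\ell^*$. For odd $m\mid M$, the coefficient of $e_m$ in $s\cdot\mathbf c(K)$ is
\begin{equation}\label{eq:clifford}
\sum_{\ell\mid m}\sgn(m,\ell)\,x_\ell\,c_{m/\ell}(K)+\sum_{\ell\mid M/m}\sgn(m,\ell)\,y_\ell\,c_{m\ell}(K).
\end{equation}
By \eqref{eq:exact} this equals $\sum_{\ell\in\Sigma}\langle\loc_\ell s,\loc_\ell\kappa_m(K)\rangle$. It vanishes by Lemma \ref{lem:selmer} and \eqref{eq:reciprocity}.
\end{proof}

The next statement contains \eqref{eq:plucker-intro}. We abbreviate $c_{n\ell_i\ell_j}(K)$ to $c_{ij}$, and similarly for other sets of indices. In the same way, $\lambda_{ij}$ denotes the $\lambda$-invariant of $\cL_{n\ell_i\ell_j}$, that is, its valuation in $\F_p[[X]]$.

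\begin{corollary}\label{cor:plucker}
Let $n$ be even, and let $\ell_1<\dots<\ell_4$ be admissible primes not dividing $n$. For every $n\ell_1\ell_2\ell_3\ell_4$-oriented field $K$,
\[
c_\emptyset\,c_{1234}-c_{12}\,c_{34}+c_{13}\,c_{24}-c_{14}\,c_{23}=0.
\]
Moreover, the minimum of the four numbers $\lambda_\emptyset+\lambda_{1234}$, $\lambda_{12}+\lambda_{34}$, $\lambda_{13}+\lambda_{24}$ and $\lambda_{14}+\lambda_{23}$ is attained at least twice.
\end{corollary}

\begin{proof}
Take $m=n\ell_1$ and $m'=n\ell_2\ell_3\ell_4$, so that $\sgn(m,\ell_i)\sgn(m',\ell_i)=(-1)^{i-1}$. The identity is \eqref{eq:reciprocity} for $\kappa_m(K)$ and $\kappa_{m'}(K)$, evaluated by \eqref{eq:exact}. The second claim follows from Proposition \ref{prop:lambda}, whose coefficients are units.
\end{proof}

\subsection{The symbol and the main formula}
Suppose that $\Sel_p(E^K/\Q)=0$, and take $\Sigma=\{\ell\}$. Then $\loc_\ell$ maps $\Sel^{\{\ell\}}(K)^-$ isomorphically onto an isotropic line of $V_\ell$ other than $\F_pe_\ell$. The only such line is $\F_pe_\ell^*$. So there is a unique class $s_\ell\in\Sel^{\{\ell\}}(K)^-$ with $\loc_\ell s_\ell=e_\ell^*$.

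\begin{definition}\label{def:symbol}
Let $K$ be $\ell\ell'$-oriented, with $\ell\neq\ell'$ and $\Sel_p(E^K/\Q)=0$. The symbol $[\ell,\ell']_K\in\F_p$ is defined by
\[
\loc_\ell(s_{\ell'})=[\ell,\ell']_K\,e_\ell.
\]
We also set $[\ell,\ell]_K=0$.
\end{definition}

Applying \eqref{eq:reciprocity} to $s_\ell$ and $s_{\ell'}$ gives $[\ell,\ell']_K=-[\ell',\ell]_K$.

We need a standard consequence of the Chebotarev theorem, in the style of \cite[\S3]{BD05}. Fix distinct $1$-oriented fields $K_1,\dots,K_h$. A \emph{framed prime} is an admissible prime $\ell$ that is inert in every $K_j$, together with a choice of $e_\ell$ and of embeddings $K_j\to\Q_{\ell^2}$. Each such prime has $2^h(p-1)$ frames, and we count them with equal weight.

\begin{lemma}\label{lem:chebotarev}
For each $j$, let $s_{j,1},\dots,s_{j,d_j}$ be linearly independent classes in $H^1(K_j,T)^-$. The primes that admit a frame have positive density. As $\ell$ runs over the framed primes, the vector of coordinates of the classes $\loc_\ell s_{j,i}$ with respect to $e_\ell$ is equidistributed in $\F_p^{d_1+\dots+d_h}$.
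\end{lemma}

\begin{proof}
Let $L=\Q(T)K_1\cdots K_h$ and $G=\Gal(L/\Q)$. The maximal abelian subfield of $\Q(T)$ is $\Q(\mu_p)$, and the $K_j$ are unramified at $p$. Hence $G=\GL_2(\F_p)\times\Gal(K_1\cdots K_h/\Q)$. The modules $T^{(j)}=T\otimes\chi_{K_j}$ are absolutely irreducible and pairwise non-isomorphic. Moreover $H^1(G,T^{(j)})=0$, because the centre of $G$ acts non-trivially.

It follows that the classes define a surjection $G_L\to P=\bigoplus_j(T^{(j)})^{d_j}$. Indeed, a proper submodule of $P$ is killed by a non-zero map $P\to T^{(j)}$, and this would give a linear relation among the $s_{j,i}$. Choosing cocycles, we obtain a surjection $G_\Q\to P\rtimes G$.

Let $(x,g)$ be the image of a Frobenius element at $\ell$. With finitely many exceptions, $\ell$ admits a frame if and only if $\chi_{K_j}(g)=-1$ for all $j$, and $g$ has eigenvalues $-1,-a$ on $T$ with $a\neq\pm1$. Such elements $g$ exist, since complex conjugation is non-trivial on every $K_j$.

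For such a prime, $\loc_\ell s_{j,i}$ is, up to sign, the class of $(1+g)x_{j,i}$ in the line $T^{(j)}/(g^2-1)T^{(j)}$. Since $g$ has eigenvalues $1$ and $a$ on $T^{(j)}$, this is a surjective linear function of $x_{j,i}$. So for fixed $g$ the coordinates are uniformly distributed as $x$ ranges over $P$. Changing the frame multiplies them by a common scalar and by one sign for each $j$, which preserves the uniform distribution. The average over frames depends only on the conjugacy class of $(x,g)$, so the Chebotarev theorem applies.
\end{proof}

\begin{theorem}\label{thm:pfaffian}
Let $n=\ell_1\cdots\ell_{2r}$ with $\ell_1<\dots<\ell_{2r}$, and let $K$ be $n$-oriented. If $c_1(K)\neq0$, then $\Sel_p(E^K/\Q)=0$. If $\Sel_p(E^K/\Q)=0$, then
\[
c_n(K)=\Pf\bigl([\ell_i,\ell_j]_K\bigr)_{1\leq i,j\leq2r}\cdot c_1(K).
\]
\end{theorem}

\begin{proof}
The first claim is the argument of \cite{BD05}. Suppose that $0\neq s\in\Sel_p(E^K/\Q)$. By Lemma \ref{lem:chebotarev} there is an inert admissible prime $\ell$ with $\loc_\ell s=xe_\ell$ and $x\neq0$. Applying \eqref{eq:reciprocity} to $s$ and $\kappa_\ell(K)$ gives $x\,c_1(K)=0$.

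For the second claim, use the vanishing of \eqref{eq:clifford} with $M=n$, $m=n/\ell_1$ and $s=s_{\ell_1}$. Here $y_{\ell_1}=1$ and $\sgn(m,\ell_1)=1$. For $j\geq2$ we have $x_{\ell_j}=-[\ell_1,\ell_j]_K$ and $\sgn(m,\ell_j)=(-1)^j$. Hence
\[
c_n(K)=\sum_{j=2}^{2r}(-1)^j\,[\ell_1,\ell_j]_K\;c_{n/\ell_1\ell_j}(K).
\]
This is the expansion of the Pfaffian along its first row, and the formula follows by induction on $r$.
\end{proof}

\begin{remark}
Under the same hypothesis the Heegner classes are also determined. For odd $m$, the difference
\[
\kappa_m(K)^--\sum_{\ell\mid m}\sgn(m,\ell)\,c_{m/\ell}(K)\,s_\ell
\]
lies in $\Sel_p(E^K/\Q)$ by \eqref{eq:exact}, so it is zero.
\end{remark}

\subsection{Distribution in the level aspect}
Let $K_1,\dots,K_h$ be distinct $1$-oriented fields with $c_1(K_j)\neq0$. Such fields are plentiful. If $L(E,1)\neq0$, there are infinitely many $1$-oriented fields with $L(E,\chi_K,1)\neq0$, by \cite[Th\'eor\`eme 4]{Waldspurger}. For each of them, the formula of Gross shows that $c_1(K)$ is, up to a unit, the reduction of a non-zero integer independent of $p$. So any finite set of these fields qualifies for all but finitely many ordinary $p$.

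The \emph{density} of a set of $2r$-tuples of framed primes will mean the iterated limit
\[
\lim_{Y_1\to\infty}\ \underset{\ell_1\leq Y_1}{\mathrm{avg}}\ \cdots\ \lim_{Y_{2r}\to\infty}\ \underset{\ell_{2r}\leq Y_{2r}}{\mathrm{avg}}
\]
of its characteristic function. In particular, the tuples with $\ell_1<\dots<\ell_{2r}$ have density one.

\begin{theorem}\label{thm:distribution}
Let $r\geq1$ and $\eta_r=\prod_{i=1}^r(1-p^{1-2i})$. Put $\nu_r(0)=1-\eta_r$, and $\nu_r(t)=\eta_r/(p-1)$ for $t\in\F_p^\times$. Then for all $t_1,\dots,t_h\in\F_p$, the tuples of framed primes with
\[
c_{\ell_1\cdots\ell_{2r}}(K_j)=t_j\qquad(1\leq j\leq h)
\]
have density $\nu_r(t_1)\cdots\nu_r(t_h)$.
\end{theorem}

\begin{proof}
Fix $\ell_1,\dots,\ell_{i-1}$. For each $K_j$, the classes $s_{\ell_1},\dots,s_{\ell_{i-1}}$ are linearly independent, because each is ramified at exactly one of these primes. By Lemma \ref{lem:chebotarev}, the symbols $[\ell_i,\ell_{i'}]_{K_j}$ with $i'<i$ and $j\leq h$ are jointly equidistributed as $\ell_i$ varies. Taking the limits in succession, we see that the $h$ matrices $([\ell_i,\ell_{i'}]_{K_j})$ are independent and uniformly distributed among alternating matrices.

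The proportion of non-singular alternating $2r\times2r$ matrices over $\F_p$ is $\eta_r$. Scaling the first row and column shows that the non-zero values of the Pfaffian are equally likely. The result now follows from Theorem \ref{thm:pfaffian}.
\end{proof}

The proof also shows that \eqref{eq:plucker-intro} is not vacuous. For a positive density of quadruples all six symbols $[\ell_i,\ell_j]_K$ with $i<j$ equal $1$, and then all eight coefficients equal $c_1(K)$.

Combining the case $r=1$ with \eqref{eq:gross}, we find that the central values of the twists take arbitrary square residues, independently of one another.

\begin{corollary}
Let $K_j=\Q(\sqrt{-D_j})$ be as above, and let $t_2,\dots,t_h\in\F_p$. There are infinitely many newforms $F$ of weight $2$ and level $N\ell\ell'$, each congruent to $f$ modulo a prime $\mathfrak p\mid p$, such that $L(F,\chi_{K_1},1)\neq0$ and
\[
\frac{\sqrt{D_j}\,L(F,\chi_{K_j},1)}{\sqrt{D_1}\,L(F,\chi_{K_1},1)}\equiv t_j^2\pmod{\mathfrak p}\qquad(2\leq j\leq h).
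\]
\end{corollary}

\end{document}
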